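\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\Sn{{\mathcal S}_n}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\cc{{\mathbb C}}
\def\spn{\operatorname{span}}
\def\clsp{\overline{\operatorname{span}}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{On Endomorphisms of the Cuntz Algebras which Preserve the Diagonal MASA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All unitaries $w$ in the Cuntz algebra $\OO_n$ for which the endomorphism $\lambda_w$ maps the diagonal $\D_n$ into itself are determined. They are the products $vu$, where $u$ belongs to the Higman--Thompson group and $v$ is a unitary in the explicitly described relative commutant of $\lambda_u(\D_n)$. The finite criterion given by Hong, Skalski and Szyma\'nski for matrix unitaries is extended to all unitaries which are linear combinations of words $S_\alpha S_\beta^*$. For $|\alpha|,|\beta|\leq k$, the number of levels of the diagonal that have to be tested is shown to be $n^{\Theta(n^{k-2})}$, against exactly $n^{k-1}$ for matrix unitaries. Invariance of the diagonal is nevertheless decidable in polynomial time.
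\end{abstract}

\vfill\noindent {\bf MSC 2020}: 46L40, 46L05, 46L55, 68Q45

\newpage

\section{Introduction}

Every unital endomorphism of the Cuntz algebra $\OO_n$ is of the form $\lambda_w(S_i)=wS_i$ for a unique unitary $w\in\OO_n$. In \cite{Cun2}, Cuntz used this correspondence to study endomorphisms which preserve the core UHF-subalgebra $\F_n$ or the diagonal MASA $\D_n$. He showed that $\lambda_w(\D_n)\subseteq\D_n$ whenever $w$ normalizes $\D_n$, and that for automorphisms the converse holds.

For proper endomorphisms the converse fails, as shown by Hong, Skalski and Szyma\'nski in \cite{HSS}. They asked which unitaries $w\in\OO_n$ satisfy $\lambda_w(\D_n)\subseteq\D_n$. Their main result, \cite[Theorem 4.1]{HSS}, deals with unitaries in the matrix algebras $\F_n^k$. It says that it is then enough to check $\lambda_w(\D_n^R)\subseteq\D_n$, where $R$ is the step at which a certain chain of subspaces of $\F_n^{k-1}$ stabilizes. This criterion is reviewed in the survey \cite{CHS1}, and we are not aware of an extension of it to a larger class of unitaries in $\OO_n$.

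Later work on the diagonal has concentrated on the endomorphisms $\lambda_u$ with $u$ in the Higman--Thompson group $\Sn$, which preserve $\D_n$ automatically. Criteria for such an endomorphism to restrict to an automorphism of $\D_n$ were found in \cite{CHS2,JSS}, and in \cite{JSS} that automorphism is described by a transducer. Automorphisms of $\D_n$ which do not extend to endomorphisms of $\OO_n$ were given in \cite{Co}. For the parallel problem concerning $\F_n$, Conti, R{\o}rdam and Szyma\'nski \cite{CRS} obtained unitaries $w\notin\F_n$ with $\lambda_w(\F_n)\subseteq\F_n$, by multiplying a unitary $u\in\F_n$ by one commuting with $\lambda_u(\F_n)$. Hayashi, Hong and Szyma\'nski \cite{HHS} proved that not all examples arise in this way.

In the present paper we answer the question of \cite{HSS} with no assumption on $w$. For the diagonal, in contrast to the core, the analogue of the construction from \cite{CRS} gives everything. Our main result, Theorem \ref{main}, states that
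$$ \lambda_w(\D_n)\subseteq\D_n \;\;\Longleftrightarrow\;\; w=vu \;\text{ with } u\in\Sn,\; v\in\U(\lambda_u(\D_n)'\cap\OO_n), $$
and identifies the relative commutant as the closed span of an explicit set of words. In particular, every endomorphism preserving $\D_n$ acts on it as $\lambda_u$ for some $u\in\Sn$, and as a permutation endomorphism if $w\in\F_n$. The key step is taken in Section \ref{conj}, where we show that any conjugation between subalgebras of $\D_n$ by a unitary of $\OO_n$ can be carried out by an element of $\Sn$. This rests on the description of projections in graph algebras due to Ara, Moreno and Pardo \cite{AMP}. The main theorem is deduced in Section \ref{endo}.

In Section \ref{levels} we return to finite criteria. We show that the best uniform value of $R$ for $\F_n^k$ is exactly $n^{k-1}$ (Theorem \ref{matrix}). We then extend the criterion to all unitaries in the span of the words $S_\alpha S_\beta^*$ with $|\alpha|,|\beta|\leq k$. Here the best value of $R$ is doubly exponential in $k$: its logarithm is $n^{k-2}\log n$ up to absolute constant factors, and is asymptotic to this quantity as $n\to\infty$ when $k\geq3$ (Theorem \ref{algebraic}). We do not determine the exact constant for fixed $n$. Without a bound on the lengths of words no finite $R$ works, even locally (Corollary \ref{nolocal}).

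Section \ref{algo} shows that, despite the size of $R$, invariance of $\D_n$ can be decided in polynomial time for linear combinations of words. For such unitaries one can also compute all invariant standard MASAs, which was the problem motivating \cite{HSS}.

\section{Notation and preliminaries}\label{prelim}

Let $n\geq2$ and let $S_1,\ldots,S_n$ be the generating isometries of $\OO_n$, \cite{Cun1}. We write $W_n^k$ for the set of multi-indices of length $k$ in the letters $1,\ldots,n$, and $W_n$ for the set of all multi-indices, including the empty one $\emptyset$. As usual, $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_k}$ and $P_\alpha=S_\alpha S_\alpha^*$. Two multi-indices are {\em incomparable} if neither is a prefix of the other. Put
\begin{gather*}
\D_n^k=\spn\{P_\alpha:|\alpha|=k\},\qquad \F_n^k=\spn\{S_\alpha S_\beta^*:|\alpha|=|\beta|=k\},\\
\LL_n^k=\spn\{S_\alpha S_\beta^*:|\alpha|,|\beta|\leq k\}.
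\end{gather*}
The closures of $\bigcup_k\D_n^k$, $\bigcup_k\F_n^k$ and $\bigcup_k\LL_n^k$ are $\D_n$, $\F_n$ and $\OO_n$. We also set $\D_n^\infty=\D_n$. The spectral subspace $\OO_n^{(d)}$ of the gauge action $\gamma$ is the closed span of the words of degree $|\alpha|-|\beta|=d$. The conditional expectation $E:\OO_n\to\D_n$ sends $S_\alpha S_\beta^*$ to $0$ if $\alpha\neq\beta$.

We identify $\D_n$ with $C(X)$, where $X=\{1,\ldots,n\}^{\mathbb N}$, so that $P_\alpha$ is the indicator function of the cylinder $\alpha X$. The one-sided shift on $X$ is denoted by $\sigma$. For a map $f$ defined on $X$ and $\alpha\in W_n$ we put
$$ f_\alpha(z)=f(\alpha z),\qquad z\in X. $$
Thus $dS_\alpha=S_\alpha d_\alpha$ for $d\in\D_n$. If $f$ takes values in $X$ and $\mu\in W_n$, then $\mu f$ denotes the map $z\mapsto\mu f(z)$.

A {\em partition} is a finite set $A\subseteq W_n$ with $\sum_{\alpha\in A}P_\alpha=1$. The group $\Sn$ consists of the unitaries
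\begin{equation}\label{thompson}
u=\sum_{\alpha\in A}S_\alpha S_{b(\alpha)}^*,
\end{equation}
where $b:A\to B$ is a bijection between two partitions. The elements of $\Sn\cap\F_n^k$ are the permutation matrices.

We call $(\alpha,\beta)$ a {\em truncation} of $(\alpha\mu,\beta\mu)$ if $\mu\neq\emptyset$. A finite expression
\begin{equation}\label{reduced}
x=\sum_{(\alpha,\beta)\in\Omega}c_{\alpha\beta}S_\alpha S_\beta^*
\end{equation}
is {\em reduced} if its coefficients are non-zero, its multi-indices are non-empty, and no element of $\Omega$ is a truncation of another.

Every unitary $w\in\LL_n^k$, $k\geq1$, has a reduced expression in which all pairs satisfy $\max(|\alpha|,|\beta|)=k$. Indeed, the relation $S_\alpha S_\beta^*=\sum_aS_{\alpha a}S_{\beta a}^*$ gives an expression in such pairs, and an empty multi-index can then occur only in degree $\pm k$. The component $y$ of $w$ of degree $k$ is a scalar multiple of a non-unitary isometry. If $y\neq0$ then $w\neq y$, and $ww^*=1$ forces $yy'^*=0$ for the non-zero component $y'$ of lowest degree, which is impossible. The same argument applies to $w^*$.

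Finally, let $\Gamma$ be a countable directed graph in which each vertex emits a finite non-zero number of edges. Its $C^*$-algebra $C^*(\Gamma)$ is the universal one generated by mutually orthogonal projections $p_h$, indexed by vertices, and partial isometries $s_e$, indexed by edges, with $s_e^*s_e=p_{r(e)}$ and $p_h=\sum_{s(e)=h}s_es_e^*$. A {\em move} on the free abelian monoid generated by the vertices replaces one summand $h$ by $\sum_{s(e)=h}r(e)$. We need the following two facts. The first is \cite[Theorem 2.1]{BPRS}, and the second combines Theorem 3.5, Lemma 4.3 and Theorem 7.1 of \cite{AMP}.

\begin{theorem}[\cite{BPRS,AMP}]\label{quoted}
Let $\Gamma$ be as above.
\begin{description}
\item[{\rm (i)}] A $*$-homomorphism from $C^*(\Gamma)$ to a $C^*$-algebra is injective if it is non-zero on each $p_h$ and intertwines the gauge action with a continuous circle action.
\item[{\rm (ii)}] Projections $p_h$ and $p_{h'}$ are Murray--von Neumann equivalent in $C^*(\Gamma)$ if and only if $h$ and $h'$ can be transformed into the same element by finitely many moves.
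\end{description}
\end{theorem}

\section{Conjugate subalgebras of the diagonal}\label{conj}

Let $Y$ be a compact Hausdorff space. For continuous maps $f,g:X\to Y$ we consider the space of intertwiners
$$ \I(f,g)=\{x\in\OO_n:(d\circ f)x=x(d\circ g)\text{ for all }d\in C(Y)\}. $$
Clearly $\I(f,g)^*=\I(g,f)$, $\I(f,g)\I(g,h)\subseteq\I(f,h)$ and $S_\alpha\in\I(f,f_\alpha)$.

For $x\in\OO_n$, let $\supp(x)$ be the set of pairs $(\alpha,\beta)\in W_n\times W_n$ such that the function $E(S_\alpha^*xS_\beta)$ vanishes nowhere on $X$. Since
\begin{equation}\label{coeff}
E(S_{\alpha\mu}^*xS_{\beta\mu})=E(S_\alpha^*xS_\beta)_\mu,
\end{equation}
the set $\supp(x)$ contains $(\alpha\mu,\beta\mu)$ whenever it contains $(\alpha,\beta)$. The following lemma is a form of the spectral theorem for bimodules of Hopenwasser, Peters and Power \cite{HPP}. We include a short proof.

\begin{lemma}\label{support}
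Let $x\in\OO_n$ and let $f,g:X\to Y$ be continuous.
\begin{description}
\item[{\rm (i)}] $x\in\clsp\{S_\alpha S_\beta^*:(\alpha,\beta)\in\supp(x)\}$.
\item[{\rm (ii)}] $x\in\I(f,g)$ if and only if $f_\alpha=g_\beta$ for all $(\alpha,\beta)\in\supp(x)$. Thus
$$ \I(f,g)=\clsp\{S_\alpha S_\beta^*:f_\alpha=g_\beta\}. $$
\item[{\rm (iii)}] If $x$ has a reduced expression \eqref{reduced}, then $\Omega\subseteq\supp(x)$, and it suffices to check the condition in {\rm (ii)} on $\Omega$.
\end{description}
\end{lemma}
\begin{proof}
(i) The support of the component of $x$ in $\OO_n^{(d)}$ consists of the pairs of degree $d$ in $\supp(x)$. By Fej\'er's theorem we may therefore assume that $x\in\OO_n^{(d)}$. For $m\geq|d|$ put
$$ \Psi_m(y)=\sum_{|\alpha|=m+d,\;|\beta|=m}S_\alpha E(S_\alpha^*yS_\beta)S_\beta^*,\qquad y\in\OO_n. $$
This map is contractive, because $E$ is completely contractive. It fixes any given word of degree $d$ once $m$ is large, and so $\Psi_m(x)\to x$. Every $c\in C(X)$ is a uniform limit of linear combinations of projections $P_\mu$ such that $c$ vanishes nowhere on $\mu X$. We apply this to $c=E(S_\alpha^*xS_\beta)$ and use \eqref{coeff}.

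(ii) If $x\in\I(f,g)$ and $c=E(S_\alpha^*xS_\beta)$, then $(d\circ f_\alpha)c=c(d\circ g_\beta)$ for all $d\in C(Y)$. Hence $f_\alpha=g_\beta$ if $c$ vanishes nowhere. Conversely, $f_\alpha=g_\beta$ implies $S_\alpha S_\beta^*\in\I(f,g)$, and (i) applies.

(iii) We have $E(S_\alpha^*S_{\alpha'}S_{\beta'}^*S_\beta)=0$ unless the pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ are equal or one is a truncation of the other. Thus $E(S_\alpha^*xS_\beta)=c_{\alpha\beta}1$ for $(\alpha,\beta)\in\Omega$. If $f_\alpha=g_\beta$ on $\Omega$, then each term of \eqref{reduced} lies in $\I(f,g)$.
\end{proof}

\begin{theorem}\label{fusion}
If $\I(f,g)$ contains a unitary $w$, then it contains an element $u$ of $\Sn$. If $w$ belongs to $\F_n$, $\F_n^k$ or $\LL_n^k$, then $u$ can be chosen in the same space.
\end{theorem}
\begin{proof}
We have to find a bijection $b:A\to B$ between partitions such that $f_\alpha=g_{b(\alpha)}$ for all $\alpha\in A$.

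{\em The general case.} Let $\Gamma$ be the graph whose vertices are the maps $f_\alpha$ and $g_\alpha$, $\alpha\in W_n$, equal maps giving the same vertex. For each vertex $h$ and letter $a$ there is an edge $(h,a)$ from $h$ to $h_a$. Let $\K$ be the algebra of compact operators on $\ell^2$ of the vertex set, with matrix units $e_{h,h'}$. The formulae
$$ \pi(p_h)=1\otimes e_{h,h},\qquad \pi(s_{(h,a)})=S_a\otimes e_{h,h_a} $$
define a $*$-homomorphism $\pi:C^*(\Gamma)\to\OO_n\otimes\K$. It intertwines the gauge action with $\gamma\otimes{\rm id}$, so it is injective by Theorem \ref{quoted}(i).

The range of $\pi$ contains all $S_\alpha\otimes e_{f,f_\alpha}$ and $S_\beta\otimes e_{g,g_\beta}$. Hence it contains $S_\alpha S_\beta^*\otimes e_{f,g}$ whenever $f_\alpha=g_\beta$. By Lemma \ref{support}(ii), $w\otimes e_{f,g}=\pi(y)$ for some $y\in C^*(\Gamma)$, and injectivity gives $yy^*=p_f$ and $y^*y=p_g$. Any sequence of moves transforms a vertex $h$ into $\sum_{\alpha\in A}h_\alpha$ for some partition $A$. So Theorem \ref{quoted}(ii) yields partitions $A$ and $B$ with
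$$ \sum_{\alpha\in A}f_\alpha=\sum_{\beta\in B}g_\beta $$
in the free abelian monoid on the vertices. This gives the required bijection.

{\em The cases $w\in\F_n$ and $w\in\F_n^k$.} All pairs in $\supp(w)$ have degree $0$. By Lemma \ref{support}, for some $k$ there is an $x\in\F_n^k\cap\I(f,g)$ with $\|x-w\|<1$. If $w\in\F_n^k$ we take $x=w$. The matrix $x$ is invertible, so some term in the expansion of its determinant is non-zero. This term is given by a permutation $b$ of $W_n^k$ with $(\alpha,b(\alpha))\in\supp(x)$ for all $\alpha$, and then $f_\alpha=g_{b(\alpha)}$.

{\em The case $w\in\LL_n^k$.} We use the classical construction of free bases for right ideals of a free algebra, cf.\ \cite{Le}. Let $T=\spn\{S_\mu:\mu\in W_n\}$. For each continuous $h:X\to Y$ put
$$ M_h=T\cap wT\cap\I(f,h),\qquad M_h'=T\cap w^*T\cap\I(g,h), $$
so that $M_h=wM_h'$. By Lemma \ref{support}(ii), $M_h\subseteq\spn\{S_\mu:f_\mu=h\}$. Hence the sum $M=\sum_hM_h$ is direct. It is a right ideal of $T$, as $M_hS_a\subseteq M_{h_a}$. If $|\mu|\geq k$ then $w^*S_\mu\in T$, and so $S_\mu\in M$.

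Order $W_n$ first by length and then lexicographically. The {\em leading index} of a non-zero element of $T$ is the largest $\mu$ such that $S_\mu$ occurs in it. The set $\Lambda$ of leading indices of elements of $M$ is closed under appending letters and contains $W_n^k$. Thus the elements of $\Lambda$ with no proper prefix in $\Lambda$ form a partition $A$, and have length at most $k$. The leading index of an element of $M$ is that of one of its components. So for each $\alpha\in A$ we may choose $m_\alpha\in M_{f_\alpha}$ with leading index $\alpha$.

The elements $m_\alpha S_\mu\in M_{f_{\alpha\mu}}$ have distinct leading indices $\alpha\mu$, which exhaust $\Lambda$. Therefore they form a basis of $M$. Those with $\mu\neq\emptyset$ span $\sum_aMS_a$, and consequently
$$ \#\{\alpha\in A:f_\alpha=h\}=\dim\Big(M_h\Big/\big(M_h\cap\textstyle\sum_aMS_a\big)\Big). $$
The same argument for $M'=\sum_hM_h'$ gives a partition $B$, with elements of length at most $k$, and the analogous formula for $\#\{\beta\in B:g_\beta=h\}$. Left multiplication by $w$ identifies the two quotients. So the two numbers agree for every $h$, and $b$ exists.
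\end{proof}

\begin{corollary}
If $\A\subseteq\D_n$ and $w\in\U(\OO_n)$ satisfy $w\A w^*\subseteq\D_n$, then there is a $u\in\Sn$ such that $uau^*=waw^*$ for all $a\in\A$.
\end{corollary}
\begin{proof}
We may assume that $\A=C(Y)$ is a unital $C^*$-subalgebra. Its embeddings $a\mapsto waw^*$ and $a\mapsto a$ into $C(X)$ are induced by maps $f,g:X\to Y$, and $w\in\I(f,g)$.
\end{proof}

\section{Unitaries whose endomorphisms preserve the diagonal}\label{endo}

From now on $f$ and $g$ are continuous maps from $X$ to $X$. For $0\leq r\leq\infty$ we write $f\equiv_rg$ if $f(z)$ and $g(z)$ have the same first $r$ letters for every $z\in X$. We put
$$ \I_r(f,g)=\{x\in\OO_n:(d\circ f)x=x(d\circ g)\text{ for all }d\in\D_n^r\}. $$
Composing $f$ and $g$ with the projection onto the first $r$ letters, we see that Lemma \ref{support} holds for $\I_r(f,g)$ with $\equiv_r$ in place of equality. Define $f^+:X\to X$ by
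$$ f^+(iz)=if(z),\qquad i=1,\ldots,n,\;\; z\in X. $$

\begin{lemma}\label{plus}
Let $w\in\U(\OO_n)$ and $0\leq r\leq\infty$. Then $\lambda_w(d)=d\circ f$ for all $d\in\D_n^r$ if and only if $w\in\I_r(f,f^+)$. If this holds with $r$ finite, then
\begin{equation}\label{next}
\lambda_w(d)=w(d\circ f^+)w^*,\qquad d\in\D_n^{r+1}.
\end{equation}
\end{lemma}
\begin{proof}
Both conditions hold for $r=0$. If the first one holds for a finite $r$, then for $|\mu|=r$ we have
$$ \lambda_w(P_{i\mu})=wS_i(P_\mu\circ f)S_i^*w^*=w(P_{i\mu}\circ f^+)w^*, $$
which is \eqref{next}. By induction, either condition for $r+1$ implies both conditions for $r$, and then \eqref{next} shows that the two conditions for $r+1$ are equivalent. The case $r=\infty$ follows by density.
\end{proof}

\begin{definition}\label{table}
A {\em table} consists of a partition $A$ with $\emptyset\notin A$ and, for each $\alpha\in A$, a letter $i_\alpha$ and a multi-index $\beta_\alpha$. It is a {\em table for} $w\in\U(\OO_n)$ if $(\alpha,i_\alpha\beta_\alpha)\in\supp(w)$ for all $\alpha\in A$. The {\em map of the table} is the map $f:X\to X$ determined by
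\begin{equation}\label{rule}
f_\alpha=i_\alpha f_{\beta_\alpha},\qquad\alpha\in A.
\end{equation}
\end{definition}

Equations \eqref{rule} express the first $r+1$ letters of $f$ through its first $r$ letters. So they have exactly one solution, and it is continuous. For the same reason, if $g_\alpha\equiv_ri_\alpha g_{\beta_\alpha}$ for all $\alpha\in A$, then $g\equiv_rf$.

Every unitary $w$ has a table. Indeed, by Lemma \ref{support}(i) there is an invertible linear combination of words $S_\alpha S_\beta^*$ with $(\alpha,\beta)\in\supp(w)$, and by \eqref{coeff} we may take all $\alpha,\beta$ non-empty. Invertibility forces the cylinders $\alpha X$ to cover $X$. We keep the maximal ones and choose one $\beta$ for each. If $w$ has a reduced expression \eqref{reduced}, the same argument gives a table whose pairs lie in $\Omega$.

\begin{proposition}\label{criterion}
Let $w\in\U(\OO_n)$, let $f$ be the map of any table for $w$, and let $0\leq r\leq\infty$. Then the following are equivalent.
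\begin{description}
\item[{\rm (i)}] $\lambda_w(\D_n^r)\subseteq\D_n$.
\item[{\rm (ii)}] $\lambda_w(d)=d\circ f$ for all $d\in\D_n^r$.
\item[{\rm (iii)}] $f_\alpha\equiv_rif_\beta$ for all $(\alpha,i\beta)\in\supp(w)$.
\end{description}
If $w$ has a reduced expression \eqref{reduced}, then $\supp(w)$ may be replaced by $\Omega$ in {\rm (iii)}.
\end{proposition}
\begin{proof}
We have $(f^+)_{i\beta}=if_\beta$, and a pair $(\alpha,\emptyset)$ in the support may be replaced by the pairs $(\alpha i,i)$. So the equivalence of (ii) and (iii), together with the last assertion, follows from Lemmas \ref{plus} and \ref{support}. Clearly (ii) implies (i).

Assume (i). By Gelfand duality there is a continuous $g:X\to X$ with $\lambda_w(d)=d\circ g$ for $d\in\D_n^r$; if $r$ is finite, we set all letters of $g(z)$ after the $r$-th equal to $1$. The same two lemmas give $g_\alpha\equiv_ri_\alpha g_{\beta_\alpha}$ for $\alpha\in A$. Hence $g\equiv_rf$, and (ii) holds.
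\end{proof}

Let $u\in\Sn$ be written as in \eqref{thompson} with non-empty multi-indices. Putting $b(\alpha)=i_\alpha\beta_\alpha$ we get a table for $u$, whose map we denote by $f^u$. By Proposition \ref{criterion}, $\lambda_u(d)=d\circ f^u$ for all $d\in\D_n$. By Lemma \ref{support}(ii),
$$ \B_u:=\lambda_u(\D_n)'\cap\OO_n=\clsp\{S_\alpha S_\beta^*:f^u_\alpha=f^u_\beta\}. $$
Whether $f^u_\alpha=f^u_\beta$ can be checked by the finite test of Lemma \ref{test}, below. We can now prove the main result.

\begin{theorem}\label{main}
For an arbitrary $w\in\U(\OO_n)$ the following are equivalent.
\begin{description}
\item[{\rm (i)}] $\lambda_w(\D_n)\subseteq\D_n$.
\item[{\rm (ii)}] There is a $u\in\Sn$ such that $\lambda_w|_{\D_n}=\lambda_u|_{\D_n}$.
\item[{\rm (iii)}] There are $u\in\Sn$ and $v\in\U(\B_u)$ such that $w=vu$.
\end{description}
Conditions {\rm (ii)} and {\rm (iii)} hold for the same elements $u$. If they are satisfied and $w$ belongs to $\F_n$, $\F_n^k$ or $\LL_n^k$, then $u$ can be chosen in the same space.
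\end{theorem}
\begin{proof}
Assume (i), and let $\lambda_w(d)=d\circ f$ on $\D_n$. By Lemma \ref{plus}, $w\in\I(f,f^+)$. By Theorem \ref{fusion}, $\I(f,f^+)$ contains some $u\in\Sn$, which can be chosen as in the last assertion. Lemma \ref{plus}, now applied to $u$, gives $\lambda_u(d)=d\circ f$ on $\D_n$. Thus (i) implies (ii), and the converse is clear.

Now fix $u\in\Sn$ and put $f=f^u$, so that $u\in\I(f,f^+)$. By Lemma \ref{plus}, (ii) holds for this $u$ if and only if $w\in\I(f,f^+)$. This is equivalent to $wu^*\in\I(f,f)=\B_u$.
\end{proof}

\begin{corollary}\label{cosets}
A unital endomorphism of $\D_n$ extends to an endomorphism of $\OO_n$ if and only if it is induced by one of the countably many maps $f^u$, $u\in\Sn$. Its extensions then correspond to the elements of the coset $\U(\B_u)u$. Distinct cosets of this form are at distance at least $\sqrt2$, and this constant is optimal.
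\end{corollary}
\begin{proof}
Only the last sentence needs proof. Let $\lambda_w$ and $\lambda_{w'}$ act on $\D_n$ by maps $f$ and $g$, and suppose that $\|w-w'\|<\sqrt2$. For $v=ww'^*$, the element $v+v^*=2-(v-1)^*(v-1)$ is positive and invertible. Hence $(\emptyset,\emptyset)\in\supp(v)$. If $f\equiv_rg$ then $f^+\equiv_{r+1}g^+$, so $v\in\I_{r+1}(f,g)$ by Lemma \ref{plus}, and $f\equiv_{r+1}g$ by Lemma \ref{support}. By induction, $f=g$. The distance $\sqrt2$ is attained by $1$ and $S_1S_2^*-S_2S_1^*+\sum_{i>2}P_i$.
\end{proof}

\begin{example}
For $u=\sum_{i,j}S_iS_jS_i^*S_j^*$, the endomorphism $\lambda_u$ is the canonical shift $\varphi(x)=\sum_iS_ixS_i^*$, and $f^u=\sigma$. We have $\sigma_\alpha=\sigma_\beta$ if and only if $\alpha$ and $\beta$ have equal length and differ at most in the first letter. So $\B_u=\F_n^1\otimes\varphi(\D_n)$, and the endomorphisms of $\OO_n$ which act on $\D_n$ as the classical shift are parametrized by the continuous functions from $X$ to $U(n)$. The unitaries of \cite[Example 4.4]{HSS} belong to this coset.
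\end{example}

The next lemma produces endomorphisms which preserve the diagonal only up to a prescribed level.

\begin{lemma}\label{rotation}
Suppose that $\lambda_w(d)=d\circ f$ on $\D_n$. Let $\alpha,\alpha'$ be incomparable multi-indices with $f_\alpha\equiv_rf_{\alpha'}$ and $f_\alpha\not\equiv_{r+1}f_{\alpha'}$. For $0<t<\pi/2$ consider the unitary
$$ v_t=1+(\cos t-1)(P_\alpha+P_{\alpha'})+\sin t\,(S_\alpha S_{\alpha'}^*-S_{\alpha'}S_\alpha^*). $$
Then $\lambda_{v_tw}(\D_n^r)\subseteq\D_n$ and $\lambda_{v_tw}(\D_n^{r+1})\not\subseteq\D_n$.
\end{lemma}
\begin{proof}
Since $v_t\in\I_r(f,f)$, we have $v_tw\in\I_r(f,f^+)$, and Lemma \ref{plus} gives the first assertion. For $d\in\D_n^{r+1}$, formula \eqref{next} gives $\lambda_{v_tw}(d)=v_t(d\circ f)v_t^*$. Thus
$$ S_\alpha^*\lambda_{v_tw}(d)S_{\alpha'}=\sin t\cos t\,(d\circ f_{\alpha'}-d\circ f_\alpha). $$
This is non-zero for a suitable $d$, whereas $S_\alpha^*\D_nS_{\alpha'}=0$.
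\end{proof}

\begin{corollary}\label{nolocal}
Let $\lambda_w(\D_n)\subseteq\D_n$ and $r<\infty$. Every neighbourhood of $w$ contains a unitary $w'$ with $\lambda_{w'}(\D_n^r)\subseteq\D_n$ and $\lambda_{w'}(\D_n^{r+1})\not\subseteq\D_n$. If $w\in\F_n$, one can take $w'\in\F_n$.
\end{corollary}
\begin{proof}
As $\lambda_w$ is injective, the corresponding map $f$ is onto. Choose $\alpha,\alpha'$ of equal length with $f(\alpha X)\subseteq1^{r}1X$ and $f(\alpha'X)\subseteq1^r2X$, where $1^r$ is the letter $1$ repeated $r$ times. Then apply Lemma \ref{rotation} with $t$ small.
\end{proof}

\section{Finite criteria}\label{levels}

For a subspace $\V\subseteq\OO_n$, let $R(\V)$ be the least $R\in\{0,1,\ldots,\infty\}$ such that
$$ \lambda_w(\D_n^R)\subseteq\D_n\;\Longrightarrow\;\lambda_w(\D_n)\subseteq\D_n\qquad\text{for all unitaries }w\in\V. $$
By Corollary \ref{nolocal}, $R(\F_n)=\infty$. We will twice use the following observation of Moore \cite{Mo}. Let $\sim_0,\sim_1,\ldots$ be successively finer equivalence relations on a set with $l$ elements, each obtained from the preceding one by a fixed rule. Then the sequence is constant from $\sim_{l-1}$ on, because the number of classes increases until two consecutive relations coincide.

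The upper bound in the next theorem can also be read from the proof of \cite[Theorem 4.1]{HSS}. The point is that it is attained.

\begin{theorem}\label{matrix}
For all $n\geq2$ and $k\geq1$ we have $R(\F_n^k)=n^{k-1}$.
\end{theorem}
\begin{proof}
Put $l=n^{k-1}$. A unitary $w\in\F_n^k$ has a table with $A=W_n^k$ and all $\beta_\alpha\in W_n^{k-1}$. Let $f$ be its map. For $p,p'\in W_n^{k-1}$ write $p\sim_rp'$ if $f_p\equiv_rf_{p'}$. By \eqref{rule}, $p\sim_{r+1}p'$ if and only if $i_{pa}=i_{p'a}$ and $\beta_{pa}\sim_r\beta_{p'a}$ for all letters $a$. So $p\sim_{l-1}p'$ implies $f_p=f_{p'}$. If $|\alpha|=|i\beta|=k$ and $f_\alpha\equiv_lif_\beta$, then $i_\alpha=i$ and $\beta_\alpha\sim_{l-1}\beta$, whence $f_\alpha=if_\beta$. Proposition \ref{criterion} now gives $R(\F_n^k)\leq l$.

For $k=1$ the reverse inequality follows from Lemma \ref{rotation} with $w=1$, $\alpha=1$, $\alpha'=2$ and $r=0$. Let $k\geq2$, enumerate $W_n^{k-1}$ as $p_1,\ldots,p_l$, and let $a\mapsto\bar a$ be the transposition of the letters $1$ and $2$. Define $u\in\Sn\cap\F_n^k$ by
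$$ b(p_ja)=ap_{j+1}\quad(j<l),\qquad b(p_la)=\bar ap_1, $$
and put $f=f^u$. The map $f_{p_j}$ applies the transposition at the positions congruent to $l+1-j$ modulo $l$ and copies all other letters. Hence $f_{p_l2}=1f_{p_1}$ and $f_{p_11}=1f_{p_2}$ are related by $\equiv_{l-1}$ but not by $\equiv_l$. Lemma \ref{rotation} gives a unitary $v_tu\in\F_n^k$ which shows that $R(\F_n^k)>l-1$.
\end{proof}

\begin{theorem}\label{algebraic}
Let $n\geq2$ and $k\geq1$, and put
$$ I=\frac{n^{k-1}-1}{n-1},\qquad m=\Big\lfloor\frac{n^{k-1}-1}{n+1}\Big\rfloor. $$
Then
$$ R(\LL_n^k)\leq3n^{2k}(n+1)^I,\qquad\text{and}\qquad R(\LL_n^k)>2\,\frac{n^m-1}{n-1}\;\text{ if }k\geq3. $$
Consequently, for $k\geq2$ the ratio $\log R(\LL_n^k)/(n^{k-2}\log n)$ lies between two positive absolute constants. It tends to $1$ as $n\to\infty$, uniformly in $k\geq3$.
\end{theorem}

For the proof we regard a table as a machine. This is related to the transducers of \cite{JSS}, but we must allow maps $f$ which are constant on some cylinders. Fix a table with map $f$, and let $Q$ be the set of proper prefixes of elements of $A$. A multi-index outside $Q$ is uniquely of the form $\alpha\mu$ with $\alpha\in A$. A {\em step} replaces it by $\beta_\alpha\mu$ and prints the letter $i_\alpha$. The {\em run} on $\delta\in W_n$ repeats such steps until an element of $Q$ is reached.

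Let $o(\delta)$ be the sequence printed during the run, and let $q(\delta)\in Q$ be the element reached. If the run is infinite we put $q(\delta)=\infty$. By \eqref{rule},
$$ f_\delta=o(\delta)f_{q(\delta)}\quad\text{if }q(\delta)\neq\infty, $$
and $f_\delta$ is constant with value $o(\delta)$ otherwise. For a letter $a$, the run on $\delta a$ begins by copying the run on $\delta$. Hence exactly one of the following holds.
\begin{description}
\item[{\rm [R1]}] $q(\delta)=\infty$. Then $o(\delta a)=o(\delta)$ and $q(\delta a)=\infty$.
\item[{\rm [R2]}] $q(\delta)a\in Q$. Then $o(\delta a)=o(\delta)$ and $q(\delta a)=q(\delta)a$.
\item[{\rm [R3]}] $q(\delta)a=\alpha\in A$. Then $o(\delta a)=o(\delta)i_\alpha o(\beta_\alpha)$ and $q(\delta a)=q(\beta_\alpha)$.
\end{description}
In particular, $q(\delta)\cdot\mu=q(\delta\mu)$ defines a right action of $W_n$ on $\bar Q=Q\cup\{\infty\}$.

\begin{lemma}\label{length}
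Suppose that $|\beta_\alpha|\leq k-1$ for all $\alpha\in A$, and put $N=(n+1)^I$.
\begin{description}
\item[{\rm (i)}] If the run on $\alpha\in A$ is finite, then $|o(\alpha)|\leq N$.
\item[{\rm (ii)}] There is a set $\Xi_0\subseteq X$ with $\sigma(\Xi_0)\subseteq\Xi_0$ and $|\Xi_0|\leq N$ which contains all those $o(\beta_\alpha)$ that are infinite.
\end{description}
\end{lemma}
\begin{proof}
Put $\tau(\delta)=1+|o(\delta)|$. List the multi-indices of length at most $k-2$ with finite run as $\mu_1,\ldots,\mu_l$, ordered first by $\tau$ and then by length. We have $l\leq I$. Put
$$ \Sigma_j=1+n\big(\tau(\mu_1)+\cdots+\tau(\mu_j)\big),\qquad 0\leq j\leq l. $$

(i) Let $\delta$ have finite run and $|\delta|\leq k-1$. If $\delta=\emptyset$ then $\tau(\delta)=1$. Otherwise $\delta=\mu a$ with $\mu$ on the list. By [R2] and [R3], either $\tau(\delta)=\tau(\mu)$, or $\tau(\delta)=\tau(\mu)+\tau(\delta')$ with $|\delta'|\leq k-1$. In the second case we treat $\delta'$ in the same way, and so on. The multi-indices $\delta,\delta',\ldots$ are distinct, since $\tau$ strictly decreases along them. So each member of the list arises at most $n$ times, and $\tau(\delta)\leq\Sigma_l$.

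If $\delta=\mu_j$, then only $\mu_1,\ldots,\mu_{j-1}$ can arise, by the choice of the order. Hence $\tau(\mu_j)\leq\Sigma_{j-1}$, so $\Sigma_j\leq(n+1)\Sigma_{j-1}$ and $\Sigma_l\leq N$. As $|o(\alpha)|=\tau(\beta_\alpha)$, this proves (i).

(ii) Let $\delta$ have infinite run and $|\delta|\leq k-1$. Its shortest prefix with infinite run has the form $\mu_ja$, and [R1], [R3] give
\begin{equation}\label{infinite}
o(\delta)=o(\mu_ja)=o(\mu_j)i_\alpha o(\beta_\alpha),
\end{equation}
where $\beta_\alpha$ again has infinite run and length at most $k-1$. So we may take for $\Xi_0$ the set of all points $\sigma^t(o(\mu_ja))$, where $\mu_ja$ has infinite run and $0\leq t<\tau(\mu_j)$. It has fewer than $\Sigma_l$ elements.
\end{proof}

Put $s=|\bar Q|$ and let $W_n$ act diagonally on $\bar Q\times\bar Q$. Whenever an element of $\bar Q\times\bar Q$ can be moved to another one, or to itself, choose one shortest multi-index doing so. Let $\Theta_0$ be the set of chosen multi-indices, so that $\emptyset\in\Theta_0$, and let
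$$ \Theta=\Theta_0\cup\{\theta a:\theta\in\Theta_0,\;a=1,\ldots,n\}. $$
Then $\Theta$ has at most $(n+1)s^4$ elements, all of length at most $s^2$. Let $\omega=111\ldots\in X$. The next lemma adapts the usual argument for equivalence of deterministic transducers, cf.\ \cite{BH}.

\begin{lemma}\label{test}
Let $g=\zeta f_\mu$ and $h=\zeta'f_\nu$, where $\zeta,\zeta',\mu,\nu\in W_n$. If $g$ and $h$ agree at all points $\theta\theta'\omega$ with $\theta,\theta'\in\Theta$, then $g=h$.
\end{lemma}
\begin{proof}
Put $Z=\{\theta\omega:\theta\in\Theta\}$. We first show that a map $f_\delta$ which is constant on $Z$ is constant. Given $\kappa\in W_n$ and a letter $a$, put $p=q(\delta\kappa)$ and choose $\theta\in\Theta_0$ with $q(\delta\theta)=p$. If $p\neq\infty$, then $f_\delta(\theta a\omega)=f_\delta(\theta\omega)$ gives $f_p(a\omega)=f_p(\omega)$, and so $f_\delta(\kappa a\omega)=f_\delta(\kappa\omega)$. The last equality is trivial if $p=\infty$. Thus $f_\delta$ is constant on the dense set $W_n\omega$, as required.

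Call $\kappa\in W_n$ {\em good} if $g_\kappa=h_\kappa$ on $Z$. All elements of $\Theta$ are good. It suffices to show that $\kappa a$ is good whenever $\kappa$ is, for then $g=h$ on $W_n\omega$. So let $\kappa$ be good. If $g_\kappa$ is constant on $Z$, then $g_\kappa$ and $h_\kappa$ are the same constant map by the first paragraph, and we are done.

Otherwise $p=q(\mu\kappa)$ and $p'=q(\nu\kappa)$ lie in $Q$, and there are $z,z'\in Z$ with $f_p(z)\neq f_p(z')$ and $f_{p'}(z)\neq f_{p'}(z')$. Let $l$ and $l'$ be the lengths of the longest common prefixes of these two pairs of points. Choose $\theta\in\Theta_0$ with $q(\mu\theta)=p$ and $q(\nu\theta)=p'$. For suitable multi-indices $\xi,\xi',\eta,\eta'$ we have
$$ g_\kappa=\xi f_p,\qquad h_\kappa=\xi'f_{p'},\qquad g_\theta=\eta f_p,\qquad h_\theta=\eta'f_{p'}. $$
Since $\kappa$ and $\theta$ are good, comparing the values at $z$ and $z'$ gives $|\xi|+l=|\xi'|+l'$ and $|\eta|+l=|\eta'|+l'$. By symmetry assume that $l'\geq l$, and let $\rho$ consist of the first $l'-l$ letters of $f_{p'}(z)$. Evaluation at $z$ shows that $\xi=\xi'\rho$ and $\eta=\eta'\rho$. Hence for every $y\in X$,
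$$ g_\kappa(y)=h_\kappa(y)\;\Longleftrightarrow\;\rho f_p(y)=f_{p'}(y)\;\Longleftrightarrow\;g_\theta(y)=h_\theta(y). $$
As $\theta a$ is good, so is $\kappa a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
{\em The upper bound.} Let $w\in\LL_n^k$ be unitary. Take a reduced expression with multi-indices of length at most $k$, and a table with pairs in $\Omega$. Then Lemma \ref{length} applies, and $s\leq1+(n^k-1)/(n-1)\leq n^k$.

For $p\in Q$ we have $p\omega=\alpha\omega$ for some $\alpha\in A$. According as the run on $\alpha$ is finite or not,
\begin{equation}\label{tail}
f(p\omega)=o(\alpha)f(q(\alpha)\omega)\qquad\text{or}\qquad f(p\omega)=i_\alpha o(\beta_\alpha),
\end{equation}
and $1\leq|o(\alpha)|\leq N$ in the first case. Therefore the set
$$ \Xi=\Xi_0\cup\{\sigma^t(f(p\omega)):p\in Q,\;0\leq t<N\} $$
satisfies $\sigma(\Xi)\subseteq\Xi$ and $|\Xi|\leq sN$. By Moore's observation, applied to the relations of having the same first $r$ letters, two points of $\Xi$ with the same first $sN$ letters are equal.

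As long as the run stays finite, appending a letter to $\delta$ adds at most $N$ letters to $o(\delta)$. When it first becomes infinite, one letter and a point of $\Xi_0$ are added. It follows that $\sigma^t(f(\delta\omega))\in\Xi$ for all $\delta\in W_n$ and $t\geq|\delta|N$.

Put $L=(k+2s^2)N$ and suppose that $\lambda_w(\D_n^{L+sN})\subseteq\D_n$. Let $(\alpha,i\beta)\in\Omega$ and $y=\theta\theta'\omega$ with $\theta,\theta'\in\Theta$. By Proposition \ref{criterion}, the points $f_\alpha(y)$ and $if_\beta(y)$ have the same first $L+sN$ letters. Their images under $\sigma^L$ lie in $\Xi$, so the two points are equal. Lemma \ref{test} gives $f_\alpha=if_\beta$, and Proposition \ref{criterion} gives $\lambda_w(\D_n)\subseteq\D_n$. Finally, $L+sN\leq(k+2n^{2k}+n^k)N\leq3n^{2k}N$.

{\em The lower bound.} Let $k\geq3$, so that $m\geq1$. We build an element of $\Sn$ whose table acts as a counter with $m$ digits in base $n$. Since $mn+m+1\leq n^{k-1}$, we can choose pairwise incomparable multi-indices
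$$ \mu_1,\ldots,\mu_m\in W_n^{k-2},\qquad\nu_0,\nu_1,\ldots,\nu_m\in W_n^{k-1}. $$
Let $A$ consist of the $\mu_j$ and of all elements of $W_n^k$ with no $\mu_j$ as a prefix. This is a partition with $n^k-m(n^2-1)$ elements.

Replacing elements $\delta1,\ldots,\delta n$ of a partition by $\delta$ lowers its size by $n-1$. Starting from $W_n^k$, we can do this successively for all $n^{k-1}-1$ multi-indices $\delta$ which satisfy $1\leq|\delta|\leq k-1$ and do not begin with $1$, taking longer ones first. We stop after $m(n+1)$ replacements. The resulting partition $B$ has the same size as $A$ and contains $1\delta$ for every $\delta\in W_n^{k-1}$.

Choose a bijection $b:A\to B$ such that, for $1\leq j<m$ and $1\leq a<n$,
\begin{gather*}
b(\mu_{j+1})=1\mu_j1,\qquad b(\nu_ja)=1\mu_j(a+1),\qquad b(\nu_jn)=1\nu_{j+1},\\
b(\mu_1)=1\nu_1,\qquad b(\nu_01)=1\mu_m1,\qquad b(\nu_02)=1\mu_m2,\qquad b(\nu_m1)=1\nu_0,
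\end{gather*}
and such that $b(\nu_m2)$ begins with $2$. This is possible because the listed arguments are distinct elements of $A$ and the listed values are distinct elements of $B$, all beginning with $1$. Let $u\in\Sn\cap\LL_n^k$ be given by \eqref{thompson} and put $f=f^u$.

We claim that $1f_{\mu_j}=1^{r_j}f_{\nu_j}$, where $r_j=2(n^j-1)/(n-1)$. This is clear for $j=1$. If it holds for some $j<m$, then
$$ f_{\mu_{j+1}}=1f_{\mu_j1}=1^{r_j}f_{\nu_j1}=1^{r_j}1f_{\mu_j2}=\cdots=1^{nr_j}f_{\nu_jn}=1^{nr_j+1}f_{\nu_{j+1}}, $$
and $nr_j+2=r_{j+1}$. This proves the claim. For $a=1,2$ we get $f_{\nu_0a}=1^{r_m}f_{\nu_ma}$, and all values of $f_{\nu_ma}$ begin with $a$. So Lemma \ref{rotation} applies to $u$ with $\alpha=\nu_01$, $\alpha'=\nu_02$ and $r=r_m$. Since $\alpha,\alpha'\in A$, the unitary $v_tu$ lies in $\LL_n^k$. Hence $R(\LL_n^k)>r_m$.

The last two assertions follow from these bounds, from $R(\LL_n^k)\geq R(\F_n^k)=n^{k-1}$, and from the inequalities $I\leq\frac{n}{n-1}n^{k-2}$ and $m\geq\frac{n}{n+1}n^{k-2}-1$.
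\end{proof}

\section{Deciding invariance}\label{algo}

By Theorem \ref{algebraic}, inspecting the levels of $\D_n$ one at a time may take a number of steps exponential in the number of terms of $w$. This can be avoided by storing long multi-indices in compressed form.

A {\em straight-line program} is a list of definitions, each introducing a multi-index as $\emptyset$, as a letter, or as the concatenation of two earlier ones. It represents the last multi-index defined. From such a program one can compute in polynomial time the length of that multi-index, and programs for its powers and prefixes, with exponents and lengths given in binary; see \cite{Lo}. By a theorem of Plandowski \cite{Pl}, it is decidable in polynomial time whether two programs represent the same multi-index.

\begin{theorem}\label{poly}
Fix $n\geq2$. There is a deterministic polynomial-time algorithm which, given a unitary $w=\sum_jc_jS_{\alpha_j}S_{\beta_j}^*$ as a finite list of terms with $c_j\in{\mathbb Q}(\sqrt{-1})$, decides whether $\lambda_w(\D_n)\subseteq\D_n$.
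\end{theorem}
\begin{proof}
Expand each term once by $S_\alpha S_\beta^*=\sum_aS_{\alpha a}S_{\beta a}^*$, and let $\Omega'$ be the resulting set of pairs. Then go through the polynomially many truncations of elements of $\Omega'$ in order of increasing length, expanding the corresponding term, if present, and collecting coefficients. This gives a reduced expression for $w$. Choose a table with pairs in its index set $\Omega$.

Let $V$ be the set of all prefixes of the $\beta_\alpha$, $\alpha\in A$. Mark $\emptyset$. As long as possible, mark a new element $\delta a\in V$ for which $\delta$ is marked and either [R2] holds, or [R3] holds with $\beta_\alpha$ marked. Each time, record $q(\delta a)$ and the formula for $o(\delta a)$. Induction, first on $|o(\delta)|$ and then on $|\delta|$, shows that exactly the elements $\delta\in V$ with finite run get marked. So in polynomial time we obtain all $q(\beta_\alpha)$, and programs for all finite $o(\delta)$ with $\delta\in V$. This determines the action on $\bar Q$, and $\Theta$ is found by breadth-first search.

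Say that a point of $X$ is {\em presented} if it is written as $\xi\eta\eta\eta\ldots$ with $\xi$ and $\eta\neq\emptyset$ given by programs. Iterating \eqref{infinite} until some $\beta_\alpha$ recurs, which takes at most $|A|$ steps, we present each infinite $o(\beta_\alpha)$. Iterating \eqref{tail} at most $|Q|$ times, we present each $f(p\omega)$, $p\in Q$. By [R1]--[R3] we can then present $f(\delta\omega)$ for any given $\delta$, in time polynomial in $|\delta|$ and the size of the input.

Two presented points $\xi\eta\eta\ldots$ and $\xi'\eta'\eta'\ldots$ are equal if and only if their prefixes of length $|\xi|+|\xi'|+|\eta||\eta'|$ are equal. This is decided in polynomial time by Plandowski's theorem. By Proposition \ref{criterion} and Lemma \ref{test}, $\lambda_w(\D_n)\subseteq\D_n$ if and only if
$$ f(\alpha\theta\theta'\omega)=if(\beta\theta\theta'\omega)\qquad\text{for all }(\alpha,i\beta)\in\Omega,\;\;\theta,\theta'\in\Theta. $$
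These are polynomially many comparisons.
\end{proof}

Recall from \cite{HSS} that a {\em standard MASA} is one of the form $\lambda_z(\D_n)$, where $z\in\U(\F_n^1)=U(n)$.

\begin{corollary}
Let $w$ be as in Theorem \ref{poly}. One can compute finitely many real polynomial equations defining the set of all $z\in U(n)$ for which $\lambda_z(\D_n)$ is $\lambda_w$-invariant. In particular, it is decidable whether $\lambda_w$ has an invariant standard MASA.
\end{corollary}
\begin{proof}
Let $w\in\LL_n^k$, $k\geq1$, and put $w(z)=\lambda_{z^*}(w)\in\LL_n^k$. By \cite[Proposition 3.2]{HSS}, $\lambda_z(\D_n)$ is $\lambda_w$-invariant if and only if $\lambda_{w(z)}(\D_n)\subseteq\D_n$. By Theorem \ref{main} and Lemma \ref{plus}, this means that $w(z)\in\I(f^u,(f^u)^+)$ for one of the finitely many $u\in\Sn\cap\LL_n^k$.

Write $w(z)$ in the words $S_\alpha S_{i\beta}^*$ with $\max(|\alpha|,|i\beta|)=k$, as in Section \ref{prelim}. Its coefficients are computable polynomials in the entries of $z$ and their conjugates. By Lemma \ref{support}(iii), the condition for a given $u$ is that the coefficients vanish at all pairs with $f^u_\alpha\neq if^u_\beta$. These pairs can be listed as in the proof of Theorem \ref{poly}. So the set in question is a computable finite union of real algebraic sets, and its emptiness is decidable by Tarski's decision procedure for the real field \cite{Ta}.
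\end{proof}

\end{document}
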